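\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}
\title{Gibbs Properties of Decimated Schonmann Projections\\ under a Wetting Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The plus phase of the planar Ising model, observed along a line, is a basic example of a non-Gibbsian measure. L\H{o}rinczi and Vande Velde showed in 1994 that observing only every $k$-th spin restores the Gibbs property at low temperature if $k\geq3$, and they conjectured that this fails for $k=2$. We give a necessary and sufficient condition for the Gibbs property, valid for every proper periodic subset of the line and every inverse temperature $\beta>\beta_c$. The conjecture turns out to be false: the measure with $k=2$ is Gibbs for $\beta\geq1.23$. It is not Gibbs for $\beta_c<\beta\leq0.59$, and every spacing $k\geq2$ exhibits such a transition. We also show that, for every $\beta>\beta_c$, the restriction to a random subset of the line with a suitable density is not even almost Gibbs: its conditional probabilities are discontinuous at almost every configuration.
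\end{abstract}

\section{Introduction}

Whether a partially observed Gibbs field is again Gibbs is a central question in the rigorous theory of renormalization \cite{EFS}. The hidden spins can carry information over arbitrarily long distances, so the prediction of one observed spin may depend discontinuously on the others. One of the first examples is due to Schonmann \cite{Sch}, who observed the planar Ising model along a line. This paper studies what happens when only a part of that line is observed. Earlier work is reviewed in Section \ref{lit}.

We begin with the model. Let $\Lambda_n=\{-n,\dots,n\}^2$. The measure $\mu_n^\pm$ fixes the spins outside $\Lambda_n$ to $\pm1$ and gives $\sigma\in\{-1,1\}^{\Lambda_n}$ a probability proportional to $\exp(\beta\sum\sigma_x\sigma_y)$, where the sum is over the nearest-neighbour bonds meeting $\Lambda_n$. The limits as $n\to\infty$ are denoted by $\mu^\pm$. Throughout,
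\[\beta>\beta_c=\tfrac12\log(1+\sqrt2)\approx0.4407.\]
We identify the line $L=\Z\times\{0\}$ with $\Z$. For an infinite set $S\subset L$, let $\nu_S$ be the law of $(\sigma_x)_{x\in S}$ under $\mu^+$. Its one-site conditional probabilities
\[\gamma_x=\mu^+(\sigma_x=1\mid\sigma_y,\ y\in S\setminus\{x\}),\qquad x\in S,\]
lie in $[\kappa,1-\kappa]$, where $\kappa=(1+e^{8\beta})^{-1}$.

\begin{definition}
\begin{itemize}
\item[(i)] $\nu_S$ is \emph{Gibbs} if every $\gamma_x$ has a continuous version.
\item[(ii)] $\nu_S$ is \emph{almost Gibbs} if every $\gamma_x$ has a version that is continuous at $\nu_S$-almost every configuration.
\item[(iii)] A configuration is \emph{bad} if no version of any $\gamma_x$ is continuous at it.
\end{itemize}
\end{definition}

By Kozlov's theorem \cite{Koz}, (i) is equivalent to being a Gibbs measure for an absolutely summable interaction.

Schonmann proved that $\nu_L$ is not Gibbs. L\H{o}rinczi and Vande Velde \cite{LV} proved that $\nu_{k\Z}$ is Gibbs for $k\geq3$ and large $\beta$. They conjectured that $\nu_{2\Z}$ is not Gibbs; the conjecture is also recorded in \cite[Section 3.1]{BC}. Our question is which sets $S$ give a Gibbs measure at a given temperature, and how badly the property can fail for the others.

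Section \ref{prelim} fixes notation and lists the results that we quote. The theorems are stated and compared with the literature in Section \ref{main}. Section \ref{examples} applies the criterion to specific spacings, and Section \ref{proofs} proves the general results. Supporting lemmas are collected in Section \ref{app}.

\subsection{Notation and preliminaries}\label{prelim}

A \emph{wall} is an element $w\in\{-1,0,1\}^L$. The sites with $w_x\neq0$ are \emph{frozen}, and all other sites of $\Z^2$ are \emph{free}. A configuration on $S$ is regarded as a wall by extending it by zero. A \emph{state} of $w$ is a probability measure which has $\sigma_x=w_x$ at frozen sites and satisfies the Ising DLR equations on finite sets of free sites.

Let $[w]_n$ be the event that $\sigma=w$ on the frozen sites of $\Lambda_n$, and let $\mu^\pm_{n,w}=\mu_n^\pm(\cdot\mid[w]_n)$. We use the FKG and Griffiths inequalities and their standard consequences \cite[Chapters 3 and 6]{FV}. In particular, the monotone limits $\mu_w^\pm=\lim_n\mu^\pm_{n,w}$ are the largest and smallest states of $w$ in the stochastic order. They are tail trivial, increase with $w$, and inherit the lattice symmetries of $w$.

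We say that $w$ \emph{screens} if $\mu_w^+=\mu_w^-$. For $x\in L$, let $w^{x,a}$ be $w$ with $w_x$ replaced by $a$, and set
\[a^\pm_{n,x}(w)=\mu^\pm_{n,w^{x,0}}(\sigma_x=1),\qquad d_{n,x}=a^+_{n,x}-a^-_{n,x}\geq0.\]
The limits as $n\to\infty$ are $a_x^\pm$ and $d_x$. The same difference computed in the box $x+\Lambda_m$ is denoted by $d_x^m$. It is continuous in $w$ and decreases to $d_x$. For $|x|\leq n-m$ we have $d_x\leq d_{n,x}\leq d_x^m$.

Our main tool is the log-likelihood ratio of the two boundary conditions,
\[F_n(w)=\log\frac{\mu_n^+([w]_n)}{\mu_n^-([w]_n)}.\]
It is odd in $w$. For $|x|\leq n$ its increments are
\begin{equation}\label{inc}
F_n(w^{x,1})-F_n(w^{x,0})=\log\frac{a^+_{n,x}}{a^-_{n,x}},\qquad
F_n(w^{x,0})-F_n(w^{x,-1})=\log\frac{1-a^-_{n,x}}{1-a^+_{n,x}}.
\end{equation}
Both lie between $d_{n,x}(w)$ and $d_{n,x}(w)/\kappa$. Thus $F_n$ is increasing.

We also use \emph{modified models}. These are ferromagnets on a finite set, with couplings $J_{xy}\in[0,\infty]$, fields $h_x\in[0,\infty]$ and boundary couplings $b_x\in[0,\infty)$. Infinite values stand for the constraints $\sigma_x=\sigma_y$ and $\sigma_x=1$. We write $Z^\pm$ for the partition function with fields $h_x\pm b_x$ and call $F=\log(Z^+/Z^-)$ the \emph{log-ratio} of the model. The quantity $F_n(1_S)$ is of this form.

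Paths and clusters use nearest-neighbour steps, while $*$-paths may also use diagonal steps. Diameters are measured in the maximum norm.

\noindent{\bf Quoted results.}
\begin{itemize}
\item[(Q1)] \cite{CCS} There are $c,C>0$ such that, under $\mu^-$, the plus cluster of a given site has diameter at least $\ell$ with probability at most $Ce^{-c\ell}$. By symmetry, $\mu^+$ has no infinite minus cluster.
\item[(Q2)] \cite{BK} Under a translation invariant measure on $\{-1,1\}^{\Z^2}$ with finite energy, each sign has at most one infinite cluster a.s.
\item[(Q3)] \cite{Abr,FrP,PV} Let $G_n(h)$ be the log-ratio of the Ising model on $\{-n,\dots,n\}\times\{1,\dots,n\}$, with field $h$ on the bottom row and the $\pm$ boundary condition on the other three sides. Define $\tau>0$ and $h_w\in(0,\beta)$ by
\[\tau=2\beta+\log\tanh\beta,\qquad\cosh2h_w=\cosh2\beta-e^{-2\beta}\sinh2\beta.\]
Then $G_n(h)/(2n+1)\to\tau$ for every $h\geq h_w$.
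\item[(Q4)] \cite{MW} The magnetization is $m^*=\mu^+(\sigma_0)=(1-\sinh^{-4}2\beta)^{1/8}$.
\end{itemize}
Note that $h_w\to0$ as $\beta\downarrow\beta_c$. A fully frozen line decouples the two half-planes, so (Q3) gives
\begin{equation}\label{full}
F_n(1_L)=2G_n(\beta)+4\beta=(2\tau+o(1))(2n+1).
\end{equation}

\section{Main Results and Review of the Literature}\label{main}

\subsection{The wetting criterion}

\begin{definition}
A set $S\subset L$ is \emph{wet} if the wall $1_S$ screens or, equivalently, if $-1_S$ screens.
\end{definition}

\begin{theorem}\label{criterion}
Let $S\neq L$ be non-empty and periodic. Then $\nu_S$ is Gibbs if and only if $S$ is not wet.
\end{theorem}

\begin{remark}
The Gibbs property concerns all configurations, but the criterion involves only a constant one. It is \emph{uniqueness} of the state for this configuration that destroys continuity. Indeed, in that case distant observed spins can select either phase for the hidden ones.
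\end{remark}

The next result makes the criterion testable.

\begin{theorem}\label{rate}
Let $W$ be a random wall whose law is invariant under a non-zero translation of $L$. Suppose that, almost surely, $\mu_W^-$ has no infinite minus cluster. Then
\[\frac{E[F_n(W)]}{2n+1}\longrightarrow2\tau.\]
This applies in particular when $W=1_S$ and $S$ is a.s.\ wet.
\end{theorem}

\subsection{Decimations of the line}

\begin{theorem}\label{two}
\begin{itemize}
\item[(i)] If $2\tanh^4\beta>1+e^{-8\beta}$, then $\nu_{2\Z}$ is Gibbs. This holds for all $\beta\geq1.23$.
\item[(ii)] If $\frac14\log\cosh4\beta\geq h_w$, then $\nu_{2\Z}$ is not Gibbs. This holds for all $\beta\in(\beta_c,0.59]$.
\end{itemize}
\end{theorem}

Part (i) disproves the conjecture of L\H{o}rinczi and Vande Velde.

\begin{remark}[The role of entropy]
Freeze the even sites to minus in the plus phase. Surrounding each site separately breaks four bonds per period, and so do two long interfaces. The energies are therefore tied. However, when the neighbouring rows are plus, each odd site can take either sign at no cost. This entropy of $\log2$ per period prevents wetting at low temperature.
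\end{remark}

\begin{theorem}\label{allk}
Let $k\geq2$.
\begin{itemize}
\item[(i)] If $2k\tau>\log\frac{1+m^*}{1-m^*}$, then $\nu_{k\Z}$ is Gibbs.
\item[(ii)] There is $\epsilon_k>0$ such that $\nu_{k\Z}$ is not Gibbs for $\beta_c<\beta<\beta_c+\epsilon_k$.
\end{itemize}
\end{theorem}

For $k\geq3$ the condition in (i) holds at large $\beta$, which recovers the Gibbs property found in \cite{LV}. Near $\beta_c$ it holds once $k$ exceeds a constant multiple of $(\beta-\beta_c)^{-7/8}$. Thus at each temperature some decimation restores the Gibbs property, but no single decimation does so at all temperatures.

\subsection{Almost sure discontinuity}

Let $S_p$ contain each site of $L$ independently with probability $p$.

\begin{theorem}\label{as}
For every $\beta>\beta_c$ there is a non-empty open interval of values of $p$ with the following property. For almost every realization $S$ of $S_p$, the bad configurations have full $\nu_S$-measure. In particular, $\nu_S$ is not almost Gibbs.
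\end{theorem}

\subsection{Earlier work and comparison}\label{lit}

Schonmann's example \cite{Sch} was placed in a general framework by van Enter, Fern\'andez and Sokal \cite{EFS}. Fern\'andez and Pfister \cite{FeP} studied projections through their largest and smallest conditioned states, and related the discontinuity for a hyperplane to wetting and to wall free energies. We adopt their viewpoint, and the non-Gibbs half of Theorem \ref{criterion} follows the mechanism of \cite{Sch,FeP}. The wetting theory that we use is due to Abraham \cite{Abr} and to Fr\"ohlich and Pfister \cite{FrP}. Our percolation arguments are in the tradition of Russo \cite{Rus} and of Georgii and Higuchi \cite{GH}.

Decimations of the line were studied in \cite{LV}, by Maes, Redig and Van Moffaert \cite{MRV}, and, for one-sided conditioning, by Bethuelsen and Conache \cite{BC}. In the phase coexistence regime, these results require low temperature and do not cover spacing two.

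Several weaker Gibbs properties are known for $\nu_L$. At low temperature it has an almost surely convergent potential \cite{DS,MRV}. Its one-sided conditional probabilities are almost surely continuous \cite{BC}, and are continuous at low temperature \cite{ES}. Decimations of the whole plane are almost Gibbs by a theorem of Fern\'andez, Le Ny and Redig \cite{FLR}. Discontinuity on a set of full measure is known in other settings, such as joint measures of disordered systems \cite{Kul} and time-evolved Ising measures on trees \cite{EEIK}.

{\bf Contributions.}
\begin{itemize}
\item[i)] [The conjecture] Theorem \ref{two} settles the conjecture of \cite{LV} in the negative. The conjectured behaviour occurs near the critical point instead.
\item[ii)] [All temperatures] Theorem \ref{criterion} is an equivalence on the whole range $\beta>\beta_c$, and no cluster expansion is used. The main new step is Lemma \ref{coexist}, which excludes coexistence of infinite clusters for a state that is invariant in one direction only.
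\item[iii)] [Failure of the almost Gibbs property] Theorem \ref{as} shows that the conclusion of \cite{FLR} does not extend to all restrictions of the planar plus phase, even to stationary subsets of a line.
\end{itemize}

\section{Gibbsian and Non-Gibbsian Decimations}\label{examples}

Here we deduce Theorems \ref{two} and \ref{allk} from Theorems \ref{criterion} and \ref{rate}. In this section $S=k\Z$ with $k\geq2$, and $n$ is a multiple of $k$.

\subsection{Spacing two at low temperature}

Let $k=2$. By spin-flip symmetry,
\[e^{F_n(1_S)}=\frac{\mu_n^+([1_S]_n)}{\mu_n^+([-1_S]_n)}.\]
Fix the spins off $L$, and let $v_x\in\{-2,0,2\}$ be the sum of the two spins vertically adjacent to $x\in L$. Give the even sites the value $s$ and sum over the odd sites. An even site contributes the factor $e^{s\beta v_x}$, and an odd site contributes $2\cosh(2s\beta+\beta v_x)$.

When $s$ changes from $-1$ to $1$, these factors are multiplied by at most $e^{4\beta}$ and $\cosh4\beta$, respectively. Hence
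\[F_n(1_S)\leq n(4\beta+\log\cosh4\beta)+O(1).\]
If $S$ is wet, Theorem \ref{rate} gives $4\tau\leq4\beta+\log\cosh4\beta$, which is the inequality $2\tanh^4\beta\leq1+e^{-8\beta}$. For $\beta\geq1.23$ its left side exceeds $1.008$ and its right side is below $1.001$. This proves Theorem \ref{two}(i).

\subsection{Large spacings at any temperature}

Let $m_{n,x}=\mu_n^+(\sigma_x)$. For any wall $w\geq0$, Lemma \ref{mono}(ii) gives $d_{n,x}(w)\leq m_{n,x}$, and FKG gives $a^-_{n,x}(w)\geq(1-m_{n,x})/2$. Freeze the sites of $S$ one at a time. By \eqref{inc},
\[F_n(1_S)\leq\sum_{x\in S\cap\Lambda_n}\log\frac{1+m_{n,x}}{1-m_{n,x}}
=\frac{2n+1}{k}\Big(\log\frac{1+m^*}{1-m^*}+o(1)\Big).\]
Under the hypothesis of Theorem \ref{allk}(i), Theorem \ref{rate} shows that $S$ is not wet, so $\nu_S$ is Gibbs.

\subsection{Spacing two near the critical point}

A site frozen to plus acts as a field $\beta$ on its neighbours. Remove the sites of $S$ from $\Lambda_n$. For each removed site, add a field $\beta$ at its horizontal neighbours and a field $u\in[0,\beta]$ at its vertical neighbours. Let $F_n^u$ be the log-ratio of this modified model. Then $F_n^\beta=F_n(1_S)-4\beta\leq2G_n(\beta)$.

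\begin{lemma}\label{test}
If $h_w\leq h<\beta$ and $F_n^h\geq2G_n(h)$ for all multiples $n$ of $k$, then $S$ is wet.
\end{lemma}
\begin{proof}
The number $\delta=\mu^+_{1_S}(\sigma_y)-\mu^-_{1_S}(\sigma_y)$ is the same for all vertical neighbours $y$ of $S$. By monotonicity in the volume and Lemma \ref{mono}(ii), the corresponding difference in the model defining $F_n^u$ is at least $\delta$ for all $u\leq\beta$. Integrating in $u$ and using (Q3),
\[(\beta-h)\,\delta\,|S\cap\Lambda_n|\leq F_n^\beta-F_n^h\leq2G_n(\beta)-2G_n(h)=o(n).\]
So $\delta=0$, and $1_S$ screens by Lemma \ref{finite}(ii).
\end{proof}

A spin with field $H\geq0$ and two neighbours $s,t$ can be summed out:
\begin{equation}\label{star}
2\cosh(H+\beta(s+t))=\mathrm{const}\cdot e^{h(H)(s+t)+Kst},\qquad
h(H)=\frac14\log\frac{\cosh(H+2\beta)}{\cosh(H-2\beta)}.
\end{equation}
Here $K\geq0$ because $\log\cosh$ is convex. As $H$ increases from $0$ to $\infty$, $h(H)$ increases strictly from $0$ to $\beta$.

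Let $k=2$ and $h=h(2\beta)=\frac14\log\cosh4\beta$. In the model defining $F_n^h$, every odd site has field $2\beta$. Sum these sites out and delete the resulting couplings $K$. Two copies of the model in (Q3) remain, so $F_n^h\geq2G_n(h)$ by Lemma \ref{mono}(i). By Lemma \ref{test}, $S$ is wet if $h\geq h_w$.

This condition can be rewritten as
\[\cosh2\beta\,\big(1-(1+\tanh^22\beta)^{-1/2}\big)\leq\tfrac12(1-e^{-4\beta}).\]
Both sides increase with $\beta$. The left side is below $0.41$ at $\beta=0.59$, and the right side equals $\sqrt2-1>0.41$ at $\beta_c$. This proves Theorem \ref{two}(ii).

\subsection{Arbitrary spacings near the critical point}

Define $H>0$ by $1-e^{-2H(k-1)}=\tanh^{k-1}\beta$, and let $h=h(H)$. A \emph{gap} is the set of $k-1$ sites between two consecutive sites of $S$. In the model defining $F_n^h$, regard the fields at the two ends of a gap as bonds to a plus spin. Delete the bond at the right end of each gap. This can only decrease the log-ratio.

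Expand each of the remaining $k-1$ horizontal bonds of every gap as
\[e^{\beta st}=e^{-\beta}\big(1+(e^{2\beta}-1)1_{\{s=t\}}\big),\]
and call the bond open when the second term is chosen. This writes $Z^\pm=\sum_\omega c_\omega Z^\pm_\omega$, where $\omega$ is the set of open bonds. Therefore
\begin{equation}\label{mix}
e^{-F}=E[e^{-F_\omega}],\qquad P(\omega)=c_\omega Z_\omega^+/Z^+.
\end{equation}
Given the other bonds, the odds that a bond is open are at least $(e^{2\beta}-1)/2$, by the first Griffiths inequality. Hence $\omega$ dominates independent bonds with density $\tanh\beta$.

If all bonds of a gap are open, its sites are frozen to plus. By the choice of $H$, the union of these gaps dominates a set containing each gap site independently with probability $1-e^{-2H}$. Delete the open bonds in the other gaps. Lemma \ref{mono}(i) and Lemma \ref{compare}, with $A=S\cap\Lambda_n$, now give $F_n^h\geq2G_n(h)$.

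As $\beta\downarrow\beta_c$, the value $h$ has a positive limit while $h_w\to0$. Lemma \ref{test} and Theorem \ref{criterion} prove Theorem \ref{allk}(ii).

\section{Proofs}\label{proofs}

\subsection{Growth of the Likelihood Ratio: Proof of Theorem \ref{rate}}

\begin{proof}
Fix a realization of $W$ for which $\mu_W^-$ has no infinite minus cluster. For every $w\geq W$ the same is true of $\mu_w^-$. By Lemmas \ref{boundary} and \ref{finite}(iii), $d_x(w)=0$ for all $x$. The set $\{w:w\geq W\}$ is compact, so Dini's theorem gives
\[\eta_x^m:=\sup_{w\geq W}d_x^m(w)\downarrow0\qquad\text{as }m\to\infty.\]
Raise the entries of $W$ to $1$ one at a time. By \eqref{inc},
\[0\leq F_n(1_L)-F_n(W)\leq\frac2\kappa\Big(2m+\sum_{|x|\leq n-m}\eta_x^m\Big).\]
The expectation of $\eta_x^m$ is periodic in $x$ and tends to zero with $m$. Take expectations, divide by $2n+1$, and let first $n$ and then $m$ tend to infinity. The claim follows from \eqref{full}.

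If $S$ is wet, then $\mu^-_{1_S}=\mu^+_{1_S}$ dominates $\mu^+$, so the hypothesis holds by (Q1).
\end{proof}

\subsection{The Wetting Criterion: Proof of Theorem \ref{criterion}}

\begin{lemma}\label{bad}
Let $S\subset L$ be wet, not necessarily periodic. Every $w\in\{-1,1\}^S$ that does not screen is bad.
\end{lemma}
\begin{proof}
Fix $x\in S$ and $m\geq|x|$. Let $w^\pm$ agree with $w$ on $[-m,m]$ and with $\pm1_S$ elsewhere. Both walls screen, by Lemma \ref{finite}(i).

On the cylinder of configurations agreeing with $w^+$ on $[-N,N]$, the DLR equations and FKG give $\gamma_x\geq a^-_{N,x}(w^+)$ a.s. As $N\to\infty$, this bound tends to
\[a_x^-(w^+)=a_x^+(w^+)\geq a_x^+(w).\]
Likewise, $\gamma_x\leq a^+_{N,x}(w^-)$ a.s.\ on the corresponding cylinder for $w^-$, and this bound tends to $a_x^-(w^-)\leq a_x^-(w)$.

Cylinders have positive measure. So every version of $\gamma_x$ oscillates by at least $d_x(w)$ on every neighbourhood of $w$, and $d_x(w)>0$ by Lemma \ref{finite}(iii).
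\end{proof}

\begin{lemma}\label{coexist}
Let $S\neq L$ have period $k$, and let $\pi=\mu^+_{-1_S}$. Then one of the two signs has $\pi$-a.s.\ no infinite cluster.
\end{lemma}
\begin{proof}
The measure $\pi$ is ergodic under translation by $k$ and invariant under reflection in $L$. It has finite energy at free sites. Let $\HH=\Z\times\{1,2,\dots\}$, and call $\Z\times\{1\}$ its bottom row. We say that a sign percolates, or $*$-percolates, in $\HH$ if $\HH$ contains an infinite self-avoiding path, or $*$-path, of that sign. These events have probability zero or one.

\emph{Step 1: If $s$ $*$-percolates in $\HH$, then $-s$ does not percolate in $\HH$.}
Suppose that both occur. By finite energy and ergodicity, infinite paths of both kinds start from the bottom row, arbitrarily far to the left and to the right. A path cannot cross a $*$-path of the opposite sign. Hence each $(-s)$-cluster of $\HH$ has finitely many bottom sites.

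Consider the infinite $(-s)$-clusters of $\HH$ that meet the bottom row. Their leftmost bottom sites have some density $\alpha>0$. By finite energy, no infinite cluster stays in a strip of bounded height, so each of these clusters meets every row $y\geq1$. In each cluster, mark the site of row $y$ nearest to its leftmost bottom site, breaking ties to the left. This assignment is injective and commutes with translation by $k$. The marked sites of row $y$ therefore have intensity $\alpha$.

Choose a multiple $\ell$ of $k$ with $\alpha\ell\geq2$. The number of marks in $[0,\ell)\times\{y\}$ is at most $\ell$ and has mean at least $2$. So, with probability at least $1/\ell$, this segment meets two distinct infinite $(-s)$-clusters of $\HH$.

Average the translates of $\pi$ that bring rows $1,\dots,Y$ to row $0$, and take a limit point $\bar\pi$ as $Y\to\infty$. This is an Ising Gibbs measure on $\Z^2$, invariant under $k\Z\times\Z$. For $r>\ell$, let $E_r$ be the event that two sites of $[0,\ell)\times\{0\}$ are joined by $(-s)$-paths in $\Lambda_r$ to its boundary, but not to each other. These local events decrease with $r$, and $\bar\pi(E_r)\geq1/\ell$. Thus $\bar\pi$ has two infinite $(-s)$-clusters with positive probability. Averaging over $k$ horizontal translates contradicts (Q2).

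\emph{Step 2: Some sign $*$-percolates in $\HH$.}
Suppose not. All plus clusters of $\HH$ are then finite. By planar duality, for each $m$ a plus path in $\HH$ joins a bottom site to the left of $-m$ to a bottom site to the right of $m$. Hence infinitely many plus clusters of $\HH$ have bottom sites on both sides of $0$. Call these clusters \emph{arches}. For a finite set $K\subset\HH$, let $\ell(K)$ be its diameter and $r(K)$ its number of bottom sites. Put $\epsilon=c/(8\beta)$, with $c$ as in (Q1).

Choose $M$ such that the bottom sites whose plus cluster in $\HH$ has diameter at least $M$ have density below $\epsilon/3$. The bottom sites of an arch $K$ lie in $[-\ell(K),\ell(K)]$. By the ergodic theorem, all but finitely many arches satisfy
\begin{equation}\label{thin}
r(K)\leq\epsilon\,\ell(K).
\end{equation}

We now show that only finitely many do. Plus percolates in neither half-plane. By Lemma \ref{boundary} with the signs reversed, the law of $\sigma$ given $\sigma_L=\xi$ is therefore $\mu_\xi^-$. A connected set $K$ is a plus cluster of $\HH$ when its outer neighbours in $\HH$ are minus and its own sites are plus. Replacing $\xi$ by $-1_L$ can only increase the probability of the first requirement. It changes the conditional probability of the second by a factor of at most $e^{4\beta r(K)}$. Consequently,
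\[\pi(K\text{ is a plus cluster of }\HH)\leq e^{4\beta r(K)}\,\mu^-_{-1_L}(K\text{ is a plus cluster of }\HH).\]
Since $\mu^-$ dominates $\mu^-_{-1_L}$, the expected number of arches of diameter $\ell$ satisfying \eqref{thin} is at most $(2\ell+1)Ce^{-c\ell/2}$. This is summable in $\ell$, which is a contradiction.

\emph{Step 3: Crossing the line.}
Let $s$ be a sign given by Step 2. By Step 1 and reflection, $s$ $*$-percolates in both half-planes and $-s$ percolates in neither. Choose $z\in L\setminus S$. By finite energy, with positive probability $z$ lies on a doubly infinite $*$-path of sign $s$ which has one half in each half-plane. By ergodicity, such paths cross $L$ arbitrarily far to the left and to the right.

An infinite self-avoiding path of sign $-s$ cannot cross any of them, so it visits $L$ finitely often. It would then stay eventually in one half-plane, which is impossible.
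\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Suppose that $S$ is wet. If every $w\in\{-1,1\}^S$ screened, Dini's theorem and periodicity would give $d_x^m(w)\to0$ uniformly in these $w$ and in $x\in S$. Flipping the sites of $S$ one at a time, \eqref{inc} would then give
\[2F_n(1_S)=F_n(1_S)-F_n(-1_S)=o(n).\]
This contradicts Theorem \ref{rate}. So some configuration does not screen. It is bad by Lemma \ref{bad}, and $\nu_S$ is not Gibbs.

Suppose that $S$ is not wet, so that $\pi=\mu^+_{-1_S}\neq\mu^-_{-1_S}$. By Lemma \ref{boundary} with the signs reversed, $\pi$ has an infinite plus cluster with positive probability. By Lemma \ref{coexist}, it has no infinite minus cluster.

Fix $x\in S$ and $m\geq|x|$. Let $\epsilon_n$ be the $\pi$-probability that a minus path joins $\Lambda_{m+1}$ to the complement of $\Lambda_{n-1}$. Then $\epsilon_n\to0$. For $N\geq n>m+1$ and $w\in\{-1,1\}^S$, let $\rho_{N,w}$ be $\mu^+$ conditioned on $\sigma=w$ on $(S\cap\Lambda_N)\setminus\{x\}$. This measure dominates $\pi$, so Lemma \ref{boundary} gives
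\[a^+_{n,x}(w)-\epsilon_n\leq\rho_{N,w}(\sigma_x=1)\leq a^+_{n,x}(w).\]
The continuous functions $w\mapsto\rho_{N,w}(\sigma_x=1)$ therefore converge uniformly. By martingale convergence, their limit is a version of $\gamma_x$.
\end{proof}

\subsection{Almost Sure Discontinuity: Proof of Theorem \ref{as}}

The idea is to take $p$ just above the wetting threshold. A constant configuration on $S_p$ then screens, but a typical one is too weak to do so.

\begin{proof}
Let $D(p)=E[d_0(1_{S_p})]$. By Lemma \ref{mono}(ii), $D$ is non-increasing. By Lemma \ref{finite}(iii), $D(p)=0$ exactly when $S_p$ is a.s.\ wet.

For $p<q$, couple $S_p\subset S_q$ independently over sites, and freeze the sites of $S_q\setminus S_p$ one at a time. By \eqref{inc} and Lemma \ref{mono}(ii), freezing $x$ increases $F_n$ by at least $d_x(1_{S_q})$. This quantity does not depend on the status of $x$ itself. Using \eqref{full}, we obtain
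\begin{equation}\label{gap}
\limsup_{n\to\infty}\frac{E[F_n(1_{S_p})]}{2n+1}\leq2\tau-(q-p)D(q).
\end{equation}

Let $p_w=\inf\{p:D(p)=0\}$. We claim that $0<p_w<1$. Flipping one spin changes the exponent of the Boltzmann weight by at most $8\beta$, so $F_n(1_S)\leq8\beta|S\cap\Lambda_n|$. Theorem \ref{rate} then gives $p_w\geq\tau/(4\beta)$.

For the upper bound, choose $H<\infty$ with $h(H)\geq h_w$, and put $p=1-e^{-2H}$. Delete the horizontal bonds of $L$ and apply Lemma \ref{compare} with $A=\emptyset$. By Lemma \ref{mono}(i) and Jensen's inequality, $E[F_n(1_{S_p})]\geq2G_n(h(H))$. Now (Q3) and \eqref{gap} give $D(q)=0$ for all $q>p$, which proves the claim.

Fix any $p$ with
\[p_w<p<\min\{1,\,p_w/(1-\kappa)\}.\]
Then $S_p$ is a.s.\ wet. Let $\sigma\sim\mu^+$ be independent of $S_p$, and define $W_x=\sigma_x1_{\{x\in S_p\}}$. Given the other entries, $W_x=1$ has probability at most $p'=(1-\kappa)p<p_w$. So $W$ is stochastically dominated by $1_{S_{p'}}$. Applying \eqref{gap} to $p'$ and some $q\in(p',p_w)$,
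\begin{equation}\label{strict}
\limsup_{n\to\infty}\frac{E[F_n(W)]}{2n+1}<2\tau.
\end{equation}

The conditional law of $\sigma$ given $W$ is a.s.\ a state of $W$. If $W$ screened a.s., this law would be $\mu_W^-$, which would then have no infinite minus cluster by (Q1). Theorem \ref{rate} would contradict \eqref{strict}.

The process $W$ is ergodic, and screening is a translation invariant property. Hence $W$ a.s.\ does not screen. Lemma \ref{bad} and Fubini's theorem complete the proof.
\end{proof}

\section{Conclusion}

For proper periodic subsets of a line, the Gibbs property of the restricted plus phase is decided by wetting. Spacing two gives a Gibbs measure at low temperature, contrary to the conjecture in \cite{LV}, while every fixed spacing gives a non-Gibbsian measure near the critical point. For random subsets, the discontinuities can have full measure. We have not determined the behaviour of $\nu_{2\Z}$ for $0.59<\beta<1.23$, nor whether the conclusion of Theorem \ref{as} holds for some periodic set.

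\section{Appendix. Supporting Results for Sections \ref{examples} and \ref{proofs}}\label{app}

The first three lemmas are standard in substance. We prove them in the form used above.

\begin{lemma}\label{finite}
\begin{itemize}
\item[(i)] Changing finitely many entries of a wall does not affect whether it screens.
\item[(ii)] If $w$ has a zero entry and $\mu_w^+(\sigma_y)=\mu_w^-(\sigma_y)$ at some free site $y$, then $w$ screens.
\item[(iii)] For every $x\in L$, the wall $w$ screens if and only if $d_x(w)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
For $a=\pm1$, the measure $\mu^\pm_{w^{x,a}}$ is $\mu^\pm_{w^{x,0}}$ conditioned on $\sigma_x=a$. Conversely, it determines $\mu^\pm_{w^{x,0}}$ through the DLR equation at $x$. This gives (i).

For (ii), couple the two states monotonically. The conditional mean of a free spin is strictly increasing in each neighbour. So if the two configurations agree a.s.\ at a free site, they agree a.s.\ at its neighbours. The free sites form a connected graph, which proves (ii). Part (iii) follows from (i) and (ii) applied to $w^{x,0}$.
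\end{proof}

\begin{lemma}\label{boundary}
Let $\rho$ be a state of $w$, and let $E$ be an increasing event depending on $\Lambda_m$. For $n>m+1$, let $A_n$ be the event that a minus path of free sites joins $\Lambda_{m+1}$ to the complement of $\Lambda_{n-1}$. Then
\[\mu^+_{n,w}(E)-\rho(A_n)\leq\rho(E)\leq\mu^+_{n,w}(E).\]
In particular, if $\rho$ has no infinite minus cluster of free sites, then $\rho=\mu_w^+$.
\end{lemma}
\begin{proof}
The upper bound follows from FKG. Let $\Gamma$ be the largest set of free sites in $\Lambda_{n-1}$ all of whose free outer neighbours are plus. The event $\{\Gamma=G\}$ depends only on the spins outside $G$. Given this event, the law on $G$ dominates the marginal of $\mu^+_{n,w}$. If $A_n$ fails, $\Gamma$ contains every free site of $\Lambda_m$. Hence $\rho(E)\geq(1-\rho(A_n))\mu^+_{n,w}(E)$. The last statement follows by letting $n\to\infty$.
\end{proof}

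Part (ii) of the next lemma is a form of Lebowitz's inequality \cite{Leb}, used for wall free energies in \cite{FrP}.

\begin{lemma}\label{mono}
In a modified model,
\begin{itemize}
\item[(i)] $F$ is non-decreasing in each $J_{xy}$, $h_x$ and $b_x$;
\item[(ii)] $\partial F/\partial h_x=\langle\sigma_x\rangle^+-\langle\sigma_x\rangle^-$ is non-increasing in each field $h_y$.
\end{itemize}
\end{lemma}
\begin{proof}
It suffices to treat finite parameters. Add two spins, coupled to the others by $(h_x)$ and by $(b_x)$ respectively. Their correlation is $\tanh(F/2)$, so (i) is the second Griffiths inequality.

For (ii), sample $\sigma$ and $\sigma'$ independently with the plus and minus boundary conditions. Put $s=(\sigma+\sigma')/2$, $t=(\sigma-\sigma')/2$ and $B=\{z:t_z\neq0\}$. Given $B$, the spins $t$ on $B$ and $s$ on $B^c$ are independent ferromagnets. They have couplings $2J$, and fields $2b$ and $2h$ respectively.

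The law of $B$ is proportional to the product of their partition functions. By the Griffiths inequalities, the factor by which such a partition function grows when a site is added increases with the set. Both functions are therefore log-supermodular in $B$, and the law of $B$ satisfies FKG. The Griffiths inequalities also show that $E[t_x\mid B]$ increases and $E[s_y\mid B]$ decreases with $B$. The derivative in $h_y$ of the quantity in (ii) is thus $4\,\mathrm{Cov}(t_x,s_y)\leq0$.
\end{proof}

\begin{lemma}\label{compare}
Let $0<H<\infty$ and $A\subset L\cap\Lambda_n$. In the Ising model on $\Lambda_n$, delete the horizontal bonds of $L$, remove the sites of $A$, and put the field $h(H)$ on their vertical neighbours. Let $T$ contain each remaining site of $L\cap\Lambda_n$ independently with probability $1-e^{-2H}$. Let $F_T$ be the log-ratio with $T$ frozen to plus. Then
\[E[e^{-F_T}]\leq e^{-2G_n(h(H))}.\]
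\end{lemma}
\begin{proof}
Instead of freezing $T$, put the field $H$ on every remaining site of the line, and call the log-ratio $F'$. Expand
\[e^{H\sigma_x}=e^{-H}\big(1+(e^{2H}-1)1_{\{\sigma_x=1\}}\big).\]
As in \eqref{mix}, $e^{-F'}=E[e^{-F_{T'}}]$ for a random set $T'$. Given the other sites, the odds that a site belongs to $T'$ are at most $e^{2H}-1$. So $T$ dominates $T'$, and Lemma \ref{mono}(i) gives $E[e^{-F_T}]\leq e^{-F'}$.

Finally, sum out the sites of the line using \eqref{star} and delete the couplings $K$. By Lemma \ref{mono}(i), $F'\geq2G_n(h(H))$.
\end{proof}

\end{document}
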